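\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\wc}{\rightsquigarrow}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Regularization paths for arbitrary penalties]{Skorokhod convergence of the regularization path for arbitrary penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

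\begin{document}

\begin{abstract}
We study the path $t\mapsto\hb_n(t)$ of minimizers of a penalized contrast $M_n+tJ_n$. The functional central limit theorem of Germain and Roueff requires the limit contrast to have a unique minimizer for all $t$ at once, which fails for subset selection, bridge and rank penalties. We remove this requirement. For a regular contrast with nonsingular score covariance and \emph{arbitrary} deterministic penalties, convergence in law of $\sqrt n(\hb_n(t)-\beta)$ for each fixed $t$ already implies convergence of the path in the Skorokhod topology. The proof uses a pathwise argmin theorem whose condition on ties holds for every nondegenerate Gaussian limit contrast. We also find the worst-case rate. For smooth contrasts, the rescaled path is within Skorokhod distance $O_P(n^{-1/6})$ of its Gaussian counterpart whenever both are bounded in probability. The exponent $1/6$ is optimal in every dimension $p\ge2$.
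\end{abstract}

\maketitle

\section{Introduction}

Suppose that a parameter $\beta\in\R^p$ is estimated by means of a contrast process $M_n$ built from $n$ observations, to which a deterministic penalty $J_n$ is added with weight $t\ge0$:
\begin{equation}\label{eq:contrast}
\Lambda_n(\phi,t)=M_n(\phi)+tJ_n(\phi),\qquad \phi\in\R^p .
\end{equation}
Choosing a minimizer $\hb_n(t)$ for each $t$ gives the \emph{regularization path}. The weight is usually selected after the path has been computed, so one wants the limit law of $\hu_n=\sqrt n(\hb_n-\beta)$ as a function of $t$.

Knight and Fu \cite{KF} found the limit of $\hu_n(t)$ at a fixed $t$ for least squares with $\ell^\gamma$ penalties. Germain and Roueff \cite{GR} proved a pathwise argmin theorem and deduced that $\hu_n$ converges in the sup norm for the contrasts of Pollard \cite{Pol}. Kato \cite{Kato} treated argmin processes of convex contrasts. The results of \cite[Theorems 3 and 6]{GR} assume that the minimizer of the limit contrast is unique and well separated, simultaneously for all $t$. With a nonconvex penalty the path typically jumps, and this assumption is false. For the $\ell^0$ penalty, for instance, \cite{GR} obtains only finite-dimensional convergence. Almost sure uniqueness without convexity is known for a \emph{fixed} weight, see Kim and Pollard \cite{KP} and Cox \cite{Cox}. There are also argmin theorems for a single contrast with several minimizers \cite{Fer,SS}. Neither kind of result controls the path near its random jump times.

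We prove three results. The first is a pathwise argmin theorem that allows jumps, and whose condition on ties is automatic for nondegenerate Gaussian limits. The second says that, for regular contrasts, marginal convergence and functional convergence of the path are equivalent, with no assumption on the penalty. The third is that $n^{-1/6}$ is the best rate of Gaussian approximation of the path that holds for all penalties.

The simplest application is to the linear model $y_k=x_k^T\beta+\varepsilon_k$, where the $\varepsilon_k$ are i.i.d.\ and centered with variance $\sigma^2\in(0,\infty)$. Let $0\le\gamma<1$, set $|x|^0=\one\{x\neq0\}$, and let $\hb_n(t)$ be a minimizer of
\[
\frac1n\sum_{k=1}^n(y_k-x_k^T\phi)^2+t\,n^{\gamma/2-1}\sum_{j=1}^p|\phi_j|^\gamma ,
\]
ties being broken in favor of the smallest penalty. We use the design conditions of \cite{KF}.

\begin{assumption}\label{as:ls}
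$C_n=n^{-1}\sum_{k\le n}x_kx_k^T$ tends to a positive-definite matrix $C$, and $\max_{k\le n}|x_k|^2=o(n)$.
\end{assumption}

\begin{theo}\label{th:ls}
Let Assumption~\ref{as:ls} hold and $U\sim\mathcal N(0,\sigma^2C)$. Almost surely, for all $t\ge0$, the function
\[
u\mapsto -2U^Tu+u^TCu+t\sum_{j:\,\beta_j=0}|u_j|^\gamma
\]
has one or two minimizers, and they are the one-sided limits at $t$ of a c\`adl\`ag path $\hu$. For every $b>0$, $\sqrt n(\hb_n-\beta)$ converges weakly to $\hu$ in the Skorokhod topology on $[0,b]$.
\end{theo}

\begin{remark}
It follows that $\sqrt n\sup_{t\le b}|\hb_n(t)-\beta|$ converges in law to $\sup_{t\le b}|\hu(t)|$. This quantity bounds the error of every data-driven choice of the weight in $[0,b]$. The sup norm cannot replace the Skorokhod topology: for $p=1$ and $\beta=\gamma=0$, the limit $\hu(t)=C^{-1}U\,\one\{t<U^2/C\}$ jumps at a continuously distributed time.
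\end{remark}

Section~\ref{sec:argmin} contains the pathwise argmin theorem. Section~\ref{sec:pen} gives the main results on penalized M-estimation, Theorems~\ref{th:clt} and~\ref{th:rate}. The rate comes from a deterministic stability inequality, stated in Section~\ref{sec:stab}. Examples and counterexamples follow in Section~\ref{sec:ex}, and Section~\ref{sec:concl} concludes. The proofs are in the appendix.

\section{A pathwise argmin theorem without uniqueness}\label{sec:argmin}

We write $|\cdot|$ for the Euclidean norm and $B_R$ for the closed ball of radius $R$ centered at $0$. Weak convergence $\wc$ and outer and inner probabilities $P^*$, $P_*$ are as in \cite{VW}, so estimators need not be measurable. For bounded $f,g:[a,b]\to\R^p$, put
\[
d_{a,b}(f,g)=\inf_\lambda\sup_{t\in[a,b]}\max\bigl\{|\lambda(t)-t|,\ |f(\lambda(t))-g(t)|\bigr\},
\]
where $\lambda$ ranges over the increasing homeomorphisms of $[a,b]$. Let $\D[a,b]$ be the space of bounded functions with this distance, functions at distance zero being identified. On its subspace of c\`adl\`ag functions, $d_{a,b}$ is Skorokhod's $J_1$ distance \cite{Bil}.

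A \emph{penalty} is any function $K:\R^p\to(-\infty,\infty]$ that is finite somewhere. We set $0\cdot\infty=0$. A sequence $K_n$ \emph{epi-converges} to $K$ if, for every $x$, $\liminf K_n(x_n)\ge K(x)$ for all sequences $x_n\to x$, and $K_n(x_n)\to K(x)$ for at least one of them. This is a standard tool for M-estimators, see \cite{Gey}. We use the following facts from \cite[Chapter 7]{RW}. Epi-limits are lower semicontinuous (lsc). Every sequence has an epi-convergent subsequence, with a $[-\infty,\infty]$-valued limit, and it epi-converges if all such limits coincide. If $K_n$ epi-converges to $K$, then
\begin{equation}\label{eq:epi}
\liminf_n\inf_EK_n\ge\inf_EK\quad(E\text{ compact}),\qquad
\limsup_n\inf_OK_n\le\inf_OK\quad(O\text{ open}).
\end{equation}

Let $m:\R^p\to\R$ and let $K$ be a penalty. A function $u$ on an interval of weights is an \emph{$\epsilon$-path} of $(m,K)$ if
\[
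m(u(t))+tK(u(t))\le m(x)+tK(x)+\epsilon\qquad\text{for all $t$ and $x$}.
\]
It is \emph{exact} if $\epsilon=0$. We call $u$ \emph{ordered} if $t\mapsto K(u(t))$ is finite, non-increasing and right-continuous for $t>0$.

Let $A(t)$ be the set of minimizers of $m+tK$. If $x\in A(t)$ and $x'\in A(t')$ with $t,t'>0$, adding the two defining inequalities gives
\begin{equation}\label{eq:mono}
(t-t')(K(x)-K(x'))\le0,\quad\text{with equality only if }x,x'\in A(t)\cap A(t').
\end{equation}

\begin{remark}\label{rem:ordered}
For exact paths, being ordered is only a tie-breaking convention. Suppose that $m$ and $K$ are lsc and that $A(t)$ is nonempty and locally bounded in $t$. Let $u(t)$ be any point of $A(t)$ with the smallest penalty. Then $K\circ u$ is non-increasing by \eqref{eq:mono}. If $t_i\downarrow t>0$, a cluster point $x$ of $u(t_i)$ lies in $A(t)$, so $K(u(t))\le K(x)\le\lim K(u(t_i))\le K(u(t))$. Hence $u$ is ordered.
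\end{remark}

When $m$ is continuous and $K$ is lsc, we call $(m,K)$ \emph{simple} on $[a,b]$ if
\begin{enumerate}[(S-1)]
\item the sets $A(t)$, $t\in[a,b]$, are nonempty and their union is bounded;
\item each of them has at most two points, and $K$ is one-to-one on it;
\item $A(a)$ and $A(b)$ are singletons.
\end{enumerate}
The \emph{canonical path} of a simple pair selects the point of $A(t)$ with the smaller penalty. Condition (S-1) holds if $m+aK$ and $m+bK$ tend to $+\infty$ at infinity.

\begin{theo}\label{th:argmin}
Let $0\le a<b$. Let $\M_n$ and $\M$ be real-valued processes on $\R^p$, where $\M$ has continuous sample paths. Let $K_n$ and $K$ be deterministic penalties, and let $\hu_n$ be an $\epsilon_n$-path of $(\M_n,K_n)$ on $[a,b]$. Assume that
\begin{enumerate}[(i)]
\item $\M_n\wc\M$ in $\ell^\infty(B_R)$ for every $R$;
\item $K_n$ epi-converges to $K$ and, if $a=0$, the set $\{K<\infty\}$ is dense;
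\item $\epsilon_n=o_{P^*}(1)$ and $\sup_t|\hu_n(t)|=O_{P^*}(1)$;
\item $(\M,K)$ is almost surely simple on $[a,b]$.
\end{enumerate}
Then the canonical path $\hu$ of $(\M,K)$ is c\`adl\`ag, and $A(t)=\{\hu(t-),\hu(t)\}$ for all $t\in(a,b]$. If the $\hu_n$ are ordered, then $\hu_n\wc\hu$ in $\D[a,b]$. If $\hu$ is almost surely continuous, then $\hu_n\wc\hu$ in $\ell^\infty([a,b],\R^p)$, whether or not the $\hu_n$ are ordered.
\end{theo}

The last assertion is the case of a unique minimizer for all $t$, studied in \cite{GR}. Unlike uniqueness, (S-2) and (S-3) do not have to be checked penalty by penalty, because of the following pathwise version of \cite[Lemma 2.6]{KP}.

\begin{prop}\label{pr:gauss}
Let $\M$ be a Gaussian process on $\R^p$, not necessarily centered, with continuous sample paths. Suppose that, for all distinct $x_0,x_1,x_2$ and all $\alpha\in(0,1)$,
\begin{equation}\label{eq:nondeg}
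\Var\bigl(\M(x_0)-\M(x_1)\bigr)>0,\qquad
E\bigl[\{\M(x_0)-\alpha\M(x_1)-(1-\alpha)\M(x_2)\}^2\bigr]>0 .
\end{equation}
Let $K$ be any lsc penalty. Then, almost surely, for all $t>0$, $\M+tK$ has at most two minimizers, and distinct minimizers have distinct penalties. For each fixed $t\ge0$, it almost surely has at most one minimizer.
\end{prop}

\section{Penalized M-estimation}\label{sec:pen}

\subsection{Functional central limit theorem}

We localize \eqref{eq:contrast} by setting
\[
\M_n(u)=n\{M_n(\beta+n^{-1/2}u)-M_n(\beta)\},\qquad K_n(u)=nJ_n(\beta+n^{-1/2}u).
\]
Thus $\hu_n=\sqrt n(\hb_n-\beta)$ is an $\epsilon_n$-path of $(\M_n,K_n)$ exactly when each $\hb_n(t)$ minimizes $\Lambda_n(\cdot,t)$ up to $\epsilon_n/n$. Our assumption involves only the unpenalized contrast.

\begin{assumption}\label{as:reg}
There are positive-definite matrices $\Gamma$ and $\Sigma$ such that
\begin{enumerate}[(i)]
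\item $\M_n\wc\M$ in $\ell^\infty(B_R)$ for every $R$, where $\M(u)=\frac12u^T\Gamma u-W^Tu$ and $W\sim\mathcal N(0,\Sigma)$;
\item $\sup\{|u|:\M_n(u)\le c\}=O_{P^*}(1)$ for every $c>0$.
\end{enumerate}
\end{assumption}

This holds under the consistency condition \cite[Assumption 3]{GR} and Pollard's conditions \cite[(P-1)--(P-4)]{GR}, when the score has a nonsingular covariance. Indeed, the former confines $\{\phi:M_n(\phi)\le M_n(\beta)+o_P(1)\}$ to a shrinking neighborhood of $\beta$. On such neighborhoods the latter give, uniformly,
\begin{equation}\label{eq:laq}
\M_n(u)=\tfrac12u^T\Gamma u-Z_n^Tu+o_P(1+|u|^2),\qquad Z_n\wc W .
\end{equation}

\begin{theo}\label{th:clt}
Let Assumption~\ref{as:reg} hold and let $(J_n)$ be any sequence of deterministic penalties. Let $\hu_n$ be an ordered $\epsilon_n$-path of $(\M_n,K_n)$ on $[0,\infty)$, with $\epsilon_n=o_{P^*}(1)$. The following assertions are equivalent.
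\begin{enumerate}[(a)]
\item For every $t>0$, $\hu_n(t)$ converges weakly in $\R^p$.
\item For every $t>0$, $\hu_n(t)=O_{P^*}(1)$, and there are constants $c_n$ such that $K_n-c_n$ epi-converges to a penalty $K$.
\item For all $0<a<b$, $\hu_n$ converges weakly in $\D[a,b]$.
\end{enumerate}
When they hold, $(\M,K)$ is almost surely simple on any given $[a,b]$, and the limit is its canonical path $\hu$. One may take $a=0$ if $\{K<\infty\}$ is dense. The convergence $\hu_n\wc\hu$ holds in $\ell^\infty([a,b],\R^p)$ with $\hu$ tight if and only if $\hu$ is almost surely continuous on $[a,b]$.

If one only assumes that $\hu_n(t)=O_{P^*}(1)$ for every $t>0$, then every subsequence has a further subsequence along which \textup{(a)--(c)} hold.
\end{theo}

\begin{remark}
Theorem 6 of \cite{GR} assumes a growth bound on $K_n-K_n(0)$, its locally uniform convergence to a finite function, and a uniformly isolated and bounded limit minimizer. The first two assumptions are replaced here by (b), which is necessary. The third is dropped. The nonsingularity of $\Sigma$, which \cite{GR} does not need, cannot then be omitted (Section~\ref{sec:counter}). When $\Sigma$ is singular and the limit minimizer is unique, Theorem~\ref{th:argmin} still applies.
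\end{remark}

\subsection{The optimal rate of Gaussian approximation}

The penalties need not converge if we compare $\hu_n$ with a path that uses the same penalty and a Gaussian contrast,
\begin{equation}\label{eq:gausscontrast}
\widetilde\M_n(u)=\tfrac12u^T\Gamma u-W_n^Tu,\qquad W_n\sim\mathcal N(0,\Sigma).
\end{equation}

\begin{assumption}\label{as:smooth}
$M_n(\phi)=n^{-1}\sum_{k\le n}g(\xi_k,\phi)$ with i.i.d.\ $\xi_k$. On a fixed neighborhood of $\beta$, $g(\xi_1,\cdot)$ has a Lipschitz Hessian, with an integrable Lipschitz constant. The vector $\nabla g(\xi_1,\beta)$ is centered, with a finite fourth moment and a nonsingular covariance $\Sigma$. The matrix $\nabla^2g(\xi_1,\beta)$ is square integrable, with a positive-definite mean $\Gamma$.
\end{assumption}

\begin{theo}\label{th:rate}
Let $0<a<b$. Let $\hu_n$ and $\tu_n$ denote ordered exact paths on $[a,b]$ of $(\M_n,K_n)$ and $(\widetilde\M_n,K_n)$.
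\begin{enumerate}[(a)]
\item Under Assumption~\ref{as:smooth}, the vectors $W_n$ can be defined on an extension of the probability space so that the following holds. For every sequence of penalties, if $\sup_t|\hu_n(t)|$ and $\sup_t|\tu_n(t)|$ are $O_{P^*}(1)$, then
\[
d_{a,b}(\hu_n,\tu_n)=O_{P^*}(n^{-1/6}).
\]
\item Let $p\ge2$, $g(\xi,\phi)=\frac12|\xi-\phi|^2$, and let $\xi_1$ be uniform on $\{-1,1\}^p$. There are lsc penalties with $|K_n(u)|\le1+|u|$ and a constant $c>0$ such that, for every coupling of $W_n$ with the data,
\[
\liminf_nP_*\bigl(d_{a,b}(\hu_n,\tu_n)\ge c\,n^{-1/6}\bigr)\ge\tfrac12 .
\]
\end{enumerate}
\end{theo}

The example in (b) satisfies all the hypotheses of (a), since the bound on $K_n$ keeps both paths bounded in probability. The slow rate is due to nonconvexity. For convex $K_n$, strong convexity gives the rate $n^{-1/2}$ in the sup norm with the same coupling.

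\section{Pathwise stability}\label{sec:stab}

The upper bound above has a deterministic source. Put
\[
F_{w,t}(x)=\tfrac12|x-w|^2+tK(x).
\]
For most $w$, all ordered paths that nearly minimize $F_{w,t}$ are close to one another, and the bound on the exceptional set does not depend on $K$.

\begin{theo}\label{th:stab}
Let $0<a<b$ and $R\ge1$. There is a constant $C=C(p,R,a,b)$ with the following property. For every penalty $K$, every $\epsilon>0$ and every $\eta\in(0,1]$, there is an open set $\mathcal E\subset\R^p$ with
\[
\operatorname{Leb}(\mathcal E)\le C\sqrt\epsilon/\eta^2
\]
such that, if $|w|<R$ and $w\notin\mathcal E$, any two ordered functions $u:[a,b]\to B_R$ satisfying
\begin{equation}\label{eq:quasi}
F_{w,t}(u(t))\le F_{w,t}(x)+\epsilon\bigl(1+|x-u(t)|/\eta\bigr),\qquad x\in B_R,\ t\in[a,b],
\end{equation}
are at $d_{a,b}$-distance at most $4\eta$.
\end{theo}

This gives rates for nonsmooth contrasts and dependent data as well.

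\begin{cor}\label{cor:rate}
Let $0<a<b$ and $0<s_n\to0$. Let $\widetilde\M_n$ be as in \eqref{eq:gausscontrast}, with $\Gamma$ and $\Sigma$ positive definite. Let $(K_n)$ be any sequence of penalties, and let $\hu_n$, $\tu_n$ be ordered exact paths of $(\M_n,K_n)$, $(\widetilde\M_n,K_n)$ whose sup norms on $[a,b]$ are $O_{P^*}(1)$.
\begin{enumerate}[(a)]
\item If the Lipschitz constant of $\M_n-\widetilde\M_n$ on each ball is $O_{P^*}(s_n)$, then $d_{a,b}(\hu_n,\tu_n)=O_{P^*}(s_n^{1/3})$.
\item If the sup norm of $\M_n-\widetilde\M_n$ on each ball is $O_{P^*}(s_n)$, then $d_{a,b}(\hu_n,\tu_n)=O_{P^*}(s_n^{1/4})$.
\end{enumerate}
\end{cor}

\section{Examples}\label{sec:ex}

\subsection{Akaike's criterion and bridge penalties}

Take any contrast satisfying the conditions of \cite{GR} recalled before \eqref{eq:laq}, with $\Sigma$ nonsingular. This includes the generalized linear models and the least absolute deviation regression treated there. Let $J_n(\phi)=n^{\gamma/2-1}\sum_j|\phi_j|^\gamma$ with $0\le\gamma<1$. Then
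\begin{equation}\label{eq:bridge}
K_n(u)-K_n(0)=\sum_j\bigl(|\sqrt n\beta_j+u_j|^\gamma-|\sqrt n\beta_j|^\gamma\bigr)
\end{equation}
is at most $p(1+|u|)$ in absolute value. It converges locally uniformly to the lsc function $K(u)=\sum_{j:\beta_j=0}|u_j|^\gamma$, so it epi-converges to $K$. Since $J_n\ge0$ and $J_n(\beta)\to0$, each $\hb_n(t)$ is consistent, and \eqref{eq:laq} gives $\hu_n(t)=O_{P^*}(1)$. By Theorem~\ref{th:clt}, ordered paths converge in $\D[0,b]$. For a likelihood contrast and $\gamma=0$, this is the path of Akaike's criterion with a variable weight.

\subsection{Rank penalty}

Let $\phi$ be a matrix and $J_n(\phi)=n^{-1}\rank\phi$. In suitable orthonormal bases, $\beta$ has an invertible upper left block $\beta_{11}$ and its other blocks vanish. For bounded $u$ and large $n$, the Schur complement gives
\[
K_n(u)-\rank\beta=\rank\bigl(u_{22}-u_{21}(\sqrt n\beta_{11}+u_{11})^{-1}u_{12}\bigr).
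\]
This epi-converges to $K(u)=\rank u_{22}$. The lower bound holds because the rank is lsc, and it is attained by adding the correction term to $u_{22}$. In general the convergence is not locally uniform, so the penalty condition of \cite{GR} fails. As $K_n$ is bounded, Assumption~\ref{as:reg}(ii) gives $\hu_n(t)=O_{P^*}(1)$. Hence ordered paths converge in $\D[0,b]$ under Assumption~\ref{as:reg}.

\subsection{Cube root asymptotics}

Theorem~\ref{th:argmin} does not require a quadratic limit. Let $\M(u)=cu^2+\mathbb B(u)$, where $c>0$ and $\mathbb B$ is a two-sided Brownian motion, as in the one-dimensional problems of \cite{KP}. Independence of the increments gives \eqref{eq:nondeg}. Condition (iv) therefore holds for every lsc penalty with $\liminf_{|u|\to\infty}K(u)/u^2\ge0$. For linear $K$, the limit is, up to reflection and scaling, the jump process of Groeneboom \cite{Gro}.

\subsection{Hypotheses that cannot be removed}\label{sec:counter}

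All three examples have $p=1$.

\emph{Nonsingular covariance.} Let $\M_n(u)=u^2/2$. Let $K_n$ take the values $(1+n^{-1/2})(2,\frac32-\frac1n,0)$ at the points $(0,1,2)$ and be infinite elsewhere. Then $\hu_n(t)\to2\cdot\one\{t\ge1\}$ for every $t$. But $\hu_n=1$ on a nonempty interval whose length tends to $0$, so $\hu_n$ has no limit in $\D[\frac12,2]$.

\emph{Linearity in the weight.} Let $c_n>1$ tend to $1$. The minimizer of the minimax concave criterion $\frac12(u-W)^2+\int_0^{|u|}(t-x/c_n)_+\,dx$ is continuous in $t$. It converges to $W\one\{t<|W|\}$ for each $t$, but not in $\D[a,b]$, where the continuous functions form a closed set.

\emph{Order.} Near a jump of $\hu$, an $\epsilon_n$-path with $\epsilon_n>0$ may alternate any number of times between the two branches. Such paths do not converge to $\hu$.

\section{Conclusion}\label{sec:concl}

For regular contrasts, a limit theorem at each fixed weight always extends to the regularization path, whatever the penalty. The reason is that a Gaussian perturbation leaves only ties between two points with different penalties, and an ordered path crosses such a tie once. A quantitative form of this fact gives the optimal worst-case rate $n^{-1/6}$. Our results concern one weight, deterministic penalties and a fixed dimension. The restriction to bounded ranges of weights is needed already for the lasso \cite[Remark 1]{GR}. We have not determined the optimal exponent for $p=1$.

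\section*{Appendix: detailed proofs}

Theorems~\ref{th:argmin} and~\ref{th:stab} both rest on the next lemma. Its first condition adapts the classical three-point modulus \cite[Section 12]{Bil}, with the points ordered by penalty instead of time.

\begin{lem}\label{lem:match}
Let $u,v:[a,b]\to\R^p$ be bounded and let $k_u,k_v:[a,b]\to\R$ be non-increasing and right-continuous. Let $\G$ be the set of all triples $(t,u(t),k_u(t))$ and $(t,v(t),k_v(t))$. Suppose that, for some $\eta,\zeta>0$ and all $P_i=(t_i,x_i,k_i)\in\G$,
\begin{enumerate}[(i)]
\item if $k_1\ge k_0\ge k_2$ and $t_1\ge t_2-\zeta$, then $\min(|x_1-x_0|,|x_2-x_0|)\le\eta$;
\item if $k_1\ge k_2$ and $t_1>t_2+\eta$, then $|x_1-x_2|\le\eta$;
\item if $|k_1-k_2|\le\zeta$ and $|t_1-t_2|\le\zeta$, then $|x_1-x_2|\le\eta$;
\item $|u(t)-v(t)|\le\eta$ whenever $t$ is within $\zeta$ of $a$ or $b$.
\end{enumerate}
Then $d_{a,b}(u,v)\le4\eta$.
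\end{lem}

\begin{proof}
We call the three coordinates time, position and level. ``Near'' means at distance at most $\eta$. Fix $s$ with $|u(s)-v(s)|>4\eta$, and let $P=(s,x,k_x)$ and $P'=(s,y,k_y)$ be the triples of $u$ and $v$ at time $s$. By symmetry, assume $k_x\ge k_y$. By (i) with $P_1=P$ and $P_2=P'$,
\begin{equation}\label{eq:two}
\text{every triple with level in $[k_y,k_x]$ has its position near $x$ or near $y$.}
\end{equation}

Let $I=\{t\in[s,b]:k_u(t)\ge k_y,\ u(t)\text{ is near }x\}$, which contains $s$. This set is an interval. Otherwise there would be $s<t'<t$ with $t\in I$ and $t'\notin I$. By \eqref{eq:two}, $u(t')$ would be near $y$. Then (i) would fail when $P_1$, $P_0$ are the triples of $u$ at $t'$, $t$ and $P_2=P'$. Put $\sigma=\sup I$. By (ii), $\sigma\le s+\eta$.

Let $P_2$ be any triple with $t_2<\sigma+\zeta$ and $k_2\le k_y$. Apply (i) with $P_0=P'$ and with $P_1$ the triple of $u$ at some $t\in I$ such that $t\ge t_2-\zeta$. This shows that $x_2$ is near $y$. Hence $v$ is near $y$ on $[s,\sigma+\zeta)\cap[a,b]$. In particular $|u-v|>2\eta$ on $I$, so $\sigma+\zeta\le b$ by (iv). Using \eqref{eq:two} as well, we see that $u$ is near $y$ on $[s,\sigma+\zeta)\setminus I$. Finally $\sigma\notin I$, because $u(t)$ is near $u(\sigma)$ as $t\downarrow\sigma$, by (iii) and right-continuity of $k_u$.

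Conditions (i)--(iv) are unchanged when times and levels both change sign. So, except for its last sentence, the argument also runs backwards with $(u,x)$ and $(v,y)$ exchanged. The set $I'=\{t\in[a,s]:k_v(t)\le k_x,\ v(t)\text{ is near }y\}$ is an interval, with infimum $\tau\ge\max(s-\eta,a+\zeta)$. Moreover, $u$ is near $x$ on $(\tau-\zeta,s]$, and $v$ is near $x$ on $(\tau-\zeta,s]\setminus I'$. This time (iii) and right-continuity give $\tau\in I'$.

Thus, on $(\tau-\zeta,\sigma+\zeta)$, each path is near $x$ before a switching time and near $y$ from that time on. The switching time is $\sigma$ for $u$ and $\tau$ for $v$, and $\sigma-\tau\le2\eta$. We have $|u-v|>2\eta$ on $[\tau,\sigma)$ and $|u-v|\le2\eta$ on the rest of $(\tau-\zeta,\sigma+\zeta)$. As $s$ varies, two intervals $[\tau,\sigma)$ therefore either coincide or are at least $\zeta$ apart, and there are finitely many of them.

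On each $[\tau-\zeta/3,\sigma+\zeta/3]$, let $\lambda$ be piecewise linear, fix the endpoints, and send the switching time of $v$ to that of $u$. There $|u\circ\lambda-v|\le2\eta$ and $|\lambda(t)-t|\le2\eta$. Elsewhere $|u-v|\le4\eta$, and we let $\lambda$ be the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:argmin}]
The first three steps are deterministic. Let $(m,K)$ be simple with canonical path $u$, and let $m_n\to m$ locally uniformly. Let $u_n$ be uniformly bounded $\epsilon_n$-paths of $(m_n,K_n)$, with $\epsilon_n\to0$.

\smallskip\noindent\textbf{Step 1: cluster points.}
Suppose that $t_n\to t$ and $x_n=u_n(t_n)\to x$ along a subsequence. Given $z$ with $K(z)<\infty$, choose $z_n\to z$ with $K_n(z_n)\to K(z)$. Comparing $x_n$ with $z_n$ gives
\[
m(x)+\limsup t_nK_n(x_n)\le m(z)+tK(z).
\]
If $t>0$, then $\liminf K_n(x_n)\ge K(x)$ yields $x\in A(t)$, and the choice $z=x$ yields $K_n(x_n)\to K(x)$. If $t=0$, then $\liminf t_nK_n(x_n)\ge0$, so $m(x)\le m(z)$ for a dense set of $z$, and again $x\in A(0)$. The same conclusions hold, with $K$ in place of $K_n$, for any convergent sequence $x_n\in A(t_n)$.

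By \eqref{eq:mono}, cluster points of $u$ from the right of $t>0$ minimize $K$ on $A(t)$, and cluster points from the left maximize it. By (S-2) and (S-3), $u$ is therefore c\`adl\`ag and ordered, and $A(t)=\{u(t-),u(t)\}$. If $u$ is continuous, every $A(t)$ is a singleton, so $u_n(t_n)\to u(t)$ whenever $t_n\to t$. In that case $u_n\to u$ uniformly.

\smallskip\noindent\textbf{Step 2: ordered paths, $a>0$.}
Fix $\eta>0$. We claim that, for large $n$, Lemma~\ref{lem:match} applies to $u_n$ and $u$, with levels $K_n\circ u_n$ and $K\circ u$ and with $\zeta=1/n$. Otherwise one of its conditions fails along a subsequence. By Step 1, we may assume that the offending triples converge to $(t_i,x_i,K(x_i))$ with $x_i\in A(t_i)$.

If (i) fails, then $t_1\ge t_2$, $K(x_1)\ge K(x_0)\ge K(x_2)$ and $x_0\notin\{x_1,x_2\}$. By \eqref{eq:mono}, $x_1\in A(t_2)$. Also $x_0\in A(t_2)$: apply \eqref{eq:mono} to $x_0$ and $x_2$ if $t_0\ge t_2$, and to $x_0$ and $x_1\in A(t_2)$ otherwise. By (S-2), $x_1=x_2$. But then $K(x_0)=K(x_1)$, which contradicts (S-2).

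If (ii) or (iii) fails, \eqref{eq:mono} gives two distinct points of $A(t_2)$ with the same penalty, again contradicting (S-2). A failure of (iv) contradicts (S-3). This proves the claim, so $d_{a,b}(u_n,u)\to0$.

\smallskip\noindent\textbf{Step 3: ordered paths, $a=0$.}
Fix $\eta>0$. By Step 1 there is $a'>0$ such that, for large $n$, both $u_n$ and $u$ stay within $\eta$ of $u(0)$ on $[0,a']$. We may take $a'$ to be a continuity point of $u$. Then $(m,K)$ is simple on $[a',b]$, and Step 2 gives $\limsup d_{0,b}(u_n,u)\le2\eta$.

\smallskip\noindent\textbf{Step 4: weak convergence.}
Each random set $A(t)$ has a measurable selection \cite[Theorem 14.37]{RW}. For $t<b$, $\hu(t)$ is the right limit of such selections along the rationals, and $\hu(b)$ is itself one. So $\hu$ has measurable coordinates. It is therefore a Borel element of the space of c\`adl\`ag functions, or of the space of continuous functions when it is continuous.

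We have $(\M_n,\epsilon_n)\wc(\M,0)$ for the metrizable topology of locally uniform convergence \cite[Theorem 1.6.1]{VW}. Fix $R$ and a closed set $F\subset\D[a,b]$. Let $E_N$ be the closure of the set of pairs $(m,\epsilon)$ such that, for some $n\ge N$, $(m,K_n)$ has an ordered $B_R$-valued $\epsilon$-path belonging to $F$. By the portmanteau theorem,
\[
\limsup_nP^*(\hu_n\in F)\le P\bigl((\M,0)\in E_N\bigr)+\limsup_nP^*\bigl(\sup_t|\hu_n(t)|>R\bigr).
\]
If $(m,K)$ is simple and $(m,0)\in\bigcap_NE_N$, then Steps 2 and 3, applied along a subsequence, show that its canonical path lies in $F$. Letting $N\to\infty$ and then $R\to\infty$ gives $\limsup P^*(\hu_n\in F)\le P(\hu\in F)$, which is the required convergence. When $\hu$ is continuous, the same argument works with the sup norm and without the word ``ordered'', by Step 1.
\end{proof}

From now on, $\mu f$ denotes the integral of $f$ with respect to a finitely supported probability $\mu$.

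\begin{proof}[Proof of Proposition~\ref{pr:gauss}]
\textbf{Step 1: a deterministic statement.}
This step is akin to the Morse--Sard theorem for differences of convex functions \cite{Pav}. Fix functions $m,h:\R^p\to\R$. Call $s\in\R$ \emph{critical} if, for some $t>0$, there are finitely supported probabilities $\mu,\nu$ on the minimizers of $m+sh+tK$ such that $\mu K=\nu K$ and $\mu h<\nu h$. We show that the critical values form a Lebesgue null set.

It suffices to fix rationals $c<c'$ and treat the values $s$ for which $\mu h<c<c'<\nu h$. To each of them attach one choice of $(t,\mu,\nu)$, and put $k=\mu K$ and $z=t-k$. Take two such values $s>s'$. Comparing $\nu$ with $\mu'$ in both minimization problems and adding, we get
\begin{equation}\label{eq:sard}
(s-s')(\nu h-\mu'h)+(t-t')(\nu K-\mu'K)\le0 .
\end{equation}
Hence $(c'-c)(s-s')\le(t-t')(k'-k)\le(z-z')^2/4$. Cut a bounded range of $z$ into $j$ equal intervals. The corresponding values of $s$ are covered by $j$ sets of diameter $O(j^{-2})$. Letting $j\to\infty$ proves the claim.

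\smallskip\noindent\textbf{Step 2: Gaussian shifts.}
For $\pi=(x_0,x_1,x_2,\alpha)$ with $\alpha\in[0,1]$, write $L_\pi f=f(x_0)-\alpha f(x_1)-(1-\alpha)f(x_2)$. Call $\pi$ a \emph{tie} if $x_0,x_1,x_2$ minimize $\M+tK$ for a common $t>0$ and $L_\pi K=0$.

Put $h_q(x)=\Cov(\M(x),\M(q))$, which is continuous in $(q,x)$. Unless $h_q=0$, we can write $\M=\M'+Sh_q$, where $S$ has a density and is independent of $\M'$. By Step 1 and Fubini's theorem, almost surely $L_\pi h_q=0$ for all ties $\pi$. (The exceptional set of sample paths is a projection of a Borel set, hence universally measurable.) Almost surely this holds for all rational $q$, and then for all $q$ by continuity. So every tie belongs to the deterministic set $\Pi=\{\pi:\Var(L_\pi\M)=0\}$.

By separability of $\Pi$ and continuity, almost surely $L_\pi\M=E[L_\pi\M]$ for all $\pi\in\Pi$. At a tie the sample path satisfies $L_\pi\M=0$, since $\M+tK$ is constant on its minimizers. Consequently, almost surely, every tie belongs to the deterministic set
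\[
\Pi_0=\{\pi:E[(L_\pi\M)^2]=0\}.
\]
Two distinct minimizers with equal penalties give a tie with $\alpha=1$ and $x_0\ne x_1$. Three minimizers with distinct penalties give a tie with $\alpha\in(0,1)$ and distinct points. By \eqref{eq:nondeg}, neither belongs to $\Pi_0$.

\smallskip\noindent\textbf{Step 3: a fixed weight.}
When $t=t'$, the penalty terms cancel from \eqref{eq:sard}. So, for fixed $t\ge0$ and $c<c'$, at most one $s$ admits minimizers $x,x'$ with $h(x)<c<c'<h(x')$. As in Step 2, almost surely every $h_q$ is constant on the minimizers of $\M+tK$. The first condition in \eqref{eq:nondeg} gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
Evaluation at $a$ is continuous on $\D[a,b]$, so (c) implies (a). Both (a) and (b) imply that $\hu_n(t)=O_{P^*}(1)$ for all $t>0$, which we assume from now on.

\smallskip\noindent\textbf{Step 1: the path is bounded.}
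For $t\le b$, put $\Delta=\M_n(\hu_n(t))-\M_n(\hu_n(2b))$. The defining inequalities at $t$ and $2b$ give $\Delta\le\frac t{2b}(\Delta+\epsilon_n)+\epsilon_n$, so $\Delta\le3\epsilon_n$. Since $\M_n(\hu_n(2b))=O_{P^*}(1)$, Assumption~\ref{as:reg}(ii) yields $\sup_{t\le b}|\hu_n(t)|=O_{P^*}(1)$.

\smallskip\noindent\textbf{Step 2: a lower bound on the penalties.}
Fix $t>0$. Choose $R$ and $L$ such that $\limsup P^*(|\hu_n(t)|>R)<1/2$ and $P(|W|\ge L)<1/4$. Let $R'\ge R$. By the portmanteau theorem, for every large $n$ there is an outcome at which $|\hu_n(t)|\le R$, $\epsilon_n\le1$, and $\M_n$ is within $1$ on $B_{R'}$ of $u\mapsto\frac12u^T\Gamma u-w^Tu$ for some $|w|<L$. The defining inequality at this outcome shows that $\kappa_n(t)=\inf_{B_R}K_n$ is finite and that
\begin{equation}\label{eq:lower}
t\{K_n(z)-\kappa_n(t)\}\ge-\tfrac12z^T\Gamma z-L(|z|+R)-3,\qquad z\in B_{R'}.
\end{equation}
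By \eqref{eq:lower}, every subsequential epi-limit of $K_n-\kappa_n(1)$ is everywhere greater than $-\infty$. By \eqref{eq:epi}, it is finite somewhere. So every subsequence has a further subsequence along which (b) holds.

\smallskip\noindent\textbf{Step 3: (b) implies (c).}
By \eqref{eq:epi}, $\liminf(\kappa_n(t)-c_n)>-\infty$. Hence \eqref{eq:lower} gives $K(z)\ge-z^T\Gamma z/(2t)-C_t(1+|z|)$ for some constant $C_t$. As $t$ is arbitrary, $\liminf_{|z|\to\infty}K(z)/|z|^2\ge0$, and (S-1) holds on every $[a,b]$.

Next we check \eqref{eq:nondeg}. The first condition holds because $\Sigma$ is nonsingular. The combination in the second has zero variance only if $x_0=\alpha x_1+(1-\alpha)x_2$, and its mean is then negative by strict convexity. Proposition~\ref{pr:gauss} gives (S-2) and (S-3). Theorem~\ref{th:argmin} now gives (c), the form of the limit, the case $a=0$, and convergence in the sup norm when $\hu$ is continuous.

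Conversely, if $\hu$ is tight for the sup norm, it lies almost surely in a set of c\`adl\`ag functions that is separable for this norm. All their jumps belong to one countable set. By Proposition~\ref{pr:gauss}, $\hu$ almost surely has no jump in that set, so it is continuous.

\smallskip\noindent\textbf{Step 4: (a) implies (b).}
Let $K$ and $K'$ be two subsequential epi-limits of $K_n-\kappa_n(1)$. By Step 3, the convex function
\[
f_t(w)=\sup_u\{w^Tu-\tfrac12u^T\Gamma u-tK(u)\}
\]
is finite, and so is its analogue $g_t$ for $K'$. A maximizer is a subgradient at $w$. So the limits of $\hu_n(t)$ along the two subsequences are $\nabla f_t(W)$ and $\nabla g_t(W)$, and by (a) they have the same law.

McCann's uniqueness theorem \cite{McC} states that two gradients of convex functions which push an absolutely continuous probability to the same law agree almost everywhere for that probability. Hence $f_t-g_t$ is constant. The Moreau envelope
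\[
\inf_u\Bigl\{K(u)+\frac{(u-x)^T\Gamma(u-x)}{2t}\Bigr\}=\frac{x^T\Gamma x/2-f_t(\Gamma x)}t
\]
therefore differs from that of $K'$ by a constant depending only on $t$. As $t\downarrow0$, the envelopes increase pointwise to $K$ and $K'$ \cite[Theorem 1.25]{RW}. Evaluating at a point where $K$ is finite and at one where $K'$ is finite shows that the constants have a finite limit. Thus $K'=K+c$ for some real $c$.

It remains to choose the normalization. Let $r$ be a continuity point of the monotone function $r\mapsto\inf_{B_r}K$ in the interior of the range where it is finite. Then $K$ has the same infimum on $B_r$ and on its interior. Put $c_n=\inf_{B_r}K_n$. By \eqref{eq:epi}, $c_n-\kappa_n(1)\to\inf_{B_r}K+c$ along any subsequence on which $K_n-\kappa_n(1)$ epi-converges to $K+c$. So $c_n$ is finite for large $n$, and the whole sequence $K_n-c_n$ epi-converges to $K-\inf_{B_r}K$.
\end{proof}

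\begin{proof}[Proof of Theorem~\ref{th:stab}]
Constants $C$ and $C_1$ depend only on $(p,R,a,b)$. Put $B=B_R$, $\delta=\sqrt{2\epsilon}$ and
\[
\psi(x,v)=\delta^2(1+|x-v|/\eta).
\]
On $B\times B$ we have $\psi\le3R\delta^2/\eta$. We may assume that $\delta\le\eta^2/(10R)$, since otherwise the interior of $B$ can serve as $\mathcal E$. Throughout, $|w|<R$ and $t\in[a,b]$.

Call $x\in B$ a \emph{candidate} at $(w,t)$ if $K(x)<\infty$ and
\[
\sup_{v\in B}\{F_{w,t}(x)-F_{w,t}(v)-\psi(x,v)\}<0 .
\]
Call $(w,t,x,\mu)$ a \emph{witness} if $x$ is a candidate at $(w,t)$ and $\mu$ is a finitely supported probability on $\{v\in B:|v-x|>\eta\}$ such that
\[
|\mu K-K(x)|\le\delta,\qquad\mu F_{w,t}<F_{w,t}(x)+\mu\psi(x,\cdot).
\]
Let $\mathcal E_1$ be the set of $w$ that occur in a witness. Let $\mathcal E_2$ be the set of $w$ for which two candidates at $(w,a)$, or two at $(w,b)$, are more than $\eta$ apart. For fixed $(t,x,\mu)$, the conditions above are open in $w$. So $\mathcal E=\mathcal E_1\cup\mathcal E_2$ is open.

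\smallskip\noindent\textbf{Step 1: paths are close outside $\mathcal E$.}
Fix $w\notin\mathcal E$ and write $F_t=F_{w,t}$. For $x,v\in B$ with finite penalty,
\[
F_{t'}(x)-F_{t'}(v)\le\frac{t'}t\{F_t(x)-F_t(v)\}+2R^2\Bigl|1-\frac{t'}t\Bigr| .
\]
The tolerance in \eqref{eq:quasi} is $\psi/2$. So there is $\zeta\in(0,\delta]$ such that the value at $t$ of a path satisfying \eqref{eq:quasi} is a candidate at $(w,t')$ whenever $|t'-t|\le\zeta$. We check the conditions of Lemma~\ref{lem:match} for two such paths, with levels given by $K$.

Suppose that (i) fails. The point $x_1$ is a candidate at time $t'=\max(t_1,t_2)$, and $k_1\ge k_0$. Hence
\[
F_{t_2}(x_1)-F_{t_2}(x_0)\le F_{t'}(x_1)-F_{t'}(x_0)<\psi(x_0,x_1).
\]
Also $F_{t_2}(x_2)-F_{t_2}(x_0)<\psi(x_0,x_2)$. Let $\mu$ be a probability on $\{x_1,x_2\}$ with $\mu K=k_0$. Then $\mu F_t-F_t(x_0)$ does not depend on $t$, so $(w,t_0,x_0,\mu)$ is a witness, a contradiction.

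Suppose that (ii) fails. Adding the two candidate inequalities gives $(t_1-t_2)(k_1-k_2)\le2\psi(x_1,x_2)$, so $0\le k_1-k_2\le6R\delta^2/\eta^2\le\delta$. Moreover,
\[
F_{t_2}(x_1)-F_{t_2}(x_2)\le F_{t_1}(x_1)-F_{t_1}(x_2)<\psi(x_1,x_2).
\]
So $(w,t_2,x_2,\mu)$ is a witness, where $\mu$ is the point mass at $x_1$. The same quadruple is a witness if (iii) fails, because $x_1$ is then a candidate at $t_2$. Finally, (iv) holds because $w\notin\mathcal E_2$. The lemma gives the bound $4\eta$.

\smallskip\noindent\textbf{Step 2: grouping the witnesses.}
We use a form of Minty's parametrization of monotone sets \cite{Min}. To a witness attach $y=(w-x)/t$ and $\chi=x+ay/2$. Then $|y|\le2R/a$ and $\chi\in B$. For two witnesses, the candidate inequality of the first gives
\begin{equation}\label{eq:subgrad}
K(x)-K(x')\le y^T(x-x')+a^{-1}\{\tfrac12|x-x'|^2+\psi(x,x')\}.
\end{equation}
Adding the symmetric inequality yields
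\[
(\chi-\chi')^T(x-x')\ge\tfrac12|x-x'|^2-\psi(x,x').
\]
If $|x-x'|\ge\eta/4$, then $\psi(x,x')\le5\delta^2|x-x'|/\eta\le\eta|x-x'|/20$, and so $|\chi-\chi'|\ge\eta/8-\eta/20>\eta/16$.

Cover $B$ by at most $C\eta^{-p}$ open balls of diameter $\eta/16$. The witnesses with $\chi$ in a given ball form a \emph{class}. The points $w$ occurring in a class form an open set. Any two members of a class satisfy
\begin{equation}\label{eq:class}
|x-x'|\le\eta/4,\qquad|y-y'|\le C\eta,\qquad|K(x)-K(x')|\le C\eta,
\end{equation}
the last by \eqref{eq:subgrad}. Fix a nonempty class, and let $(c,y_*)$ be the pair $(x,y)$ of one member. Then every member satisfies
\begin{equation}\label{eq:tube}
|(w-c)/t-y_*|\le C_1\eta .
\end{equation}

\smallskip\noindent\textbf{Step 3: the measure of a class along a ray.}
Fix a unit vector $\theta$. Take two members of the class with $w=c+r\theta$ and $w'=c+r'\theta$, where $0<r\le r'\le2R$. Put $\rho=r/t$, $\rho'=r'/t'$, $h(v)=\frac12|v-c|^2$ and $H=\mu h-h(x')$.

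Let $v$ be in the support of $\mu$ and $D=|v-x|>\eta$. By \eqref{eq:class}, $|v-c|\ge3D/4$ and $|x'-c|\le D/4$. Therefore
\[
h(v)-h(x')\ge D^2/4,\qquad\psi(x,v)+\psi(x,x')+\psi(x',v)\le7\delta^2D^2/\eta^2 .
\]
In particular $H\ge\eta^2/4$. The definitions of a witness and of a candidate give
\[
\mu F_{w,t}-F_{w,t}(x')\le\mu\psi(x,\cdot)+\psi(x,x'),\qquad
F_{w',t'}(x')-\mu F_{w',t'}\le\mu\psi(x',\cdot).
\]
Multiply the first inequality by $r'$ and the second by $r$, and add. Up to an additive constant, $r'F_{w,t}-rF_{w',t'}$ equals $(r'-r)h+tt'(\rho'-\rho)K$. We obtain
\begin{equation}\label{eq:ray}
(r'-r)H+tt'(\rho'-\rho)\{\mu K-K(x')\}\le56R\,\delta^2H/\eta^2 .
\end{equation}

Put $z=\rho+K(x)$ and $z'=\rho'+K(x')$, and suppose that $|z-z'|\le\delta$. Then $\mu K-K(x')$ is within $2\delta$ of $\rho'-\rho$, so its product with $\rho'-\rho$ is at least $-\delta^2$. By \eqref{eq:ray},
\[
r'-r\le(56R+4b^2)\,\delta^2/\eta^2 .
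\]
By \eqref{eq:class} and \eqref{eq:tube}, $z$ ranges in an interval of length $C\eta$, which is covered by $C\eta/\delta$ intervals of length $\delta$. So the radii $r$ at which the class meets the ray form a set of measure at most $C\delta/\eta$.

\smallskip\noindent\textbf{Step 4: the measure of $\mathcal E_1$.}
Put $Y=|y_*|+C_1\eta$. By \eqref{eq:tube}, all radii in the class are at most $bY$, and the directions $\theta$ that occur have surface measure at most $C(\eta/Y)^{p-1}$. Integrating in polar coordinates around $c$, the class has volume at most $C\eta^{p-1}\delta/\eta$. Summing over the $C\eta^{-p}$ classes gives $\operatorname{Leb}(\mathcal E_1)\le C\delta/\eta^2$.

\smallskip\noindent\textbf{Step 5: the measure of $\mathcal E_2$.}
Fix $t\in\{a,b\}$ and put $q=\eta/(2\sqrt p)$. Two candidates more than $\eta$ apart can be labeled $x,v$ so that $x_i\le jq$ and $v_i\ge(j+1)q$, for some coordinate $i$ and some integer $j$ with $|j|\le C/\eta$. Fix $(i,j)$, and suppose that this happens both at $w$ and at $w'=w+re_i$, where $r>0$ and $e_i$ is the $i$th basis vector. Adding the candidate inequalities between $v$ at $w$ and $x'$ at $w'$ gives $rq\le2\psi(v,x')\le6R\delta^2/\eta$. By Fubini's theorem and a sum over $(i,j)$,
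\[
\operatorname{Leb}(\mathcal E_2)\le C\delta^2/\eta^3\le C\delta/\eta^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
After the change of variable $u\mapsto\Gamma^{1/2}u$, we may assume that $\Gamma$ is the identity. Then $\widetilde\M_n+tK_n$ equals $F_{W_n,t}$ with $K=K_n$, up to an additive constant, and $W_n$ has a fixed bounded density.

For (a), choose $R$ and $L$ so large that the following holds with inner probability close to one for large $n$: $|W_n|<R$, both paths lie in $B_R$, and $\M_n-\widetilde\M_n$ is $Ls_n$-Lipschitz on $B_R$. On this event both paths satisfy \eqref{eq:quasi} with $w=W_n$ and $\epsilon=Ls_n\eta$. By Theorem~\ref{th:stab}, their distance is at most $4\eta$, except on an event of probability at most $C(Ls_n/\eta^3)^{1/2}$. It remains to take $\eta$ equal to a large multiple of $s_n^{1/3}$. For (b), take $\epsilon=2Ls_n$ and $\eta$ equal to a large multiple of $s_n^{1/4}$.
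\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
(a) Put $Z_n=-\sqrt n\,\nabla M_n(\beta)$. By \cite[Theorem 1]{Bon}, a standardized sum of i.i.d.\ vectors with a finite fourth moment is at quadratic Wasserstein distance $O(n^{-1/2})$ from the standard Gaussian law. So $W_n$ can be chosen with $|Z_n-W_n|=O_P(n^{-1/2})$. Uniformly on each ball, Taylor's formula gives
\[
\nabla(\M_n-\widetilde\M_n)(u)=W_n-Z_n+\{\nabla^2M_n(\beta)-\Gamma\}u+O_P(n^{-1/2})=O_P(n^{-1/2}).
\]
Corollary~\ref{cor:rate}(a) applies with $s_n=n^{-1/2}$.

\smallskip
(b) Put $s=n^{-1/2}$. Here $\beta=0$, $\Gamma$ and $\Sigma$ are the identity, and $\M_n(u)=\frac12|u|^2-Z_n^Tu$ with $Z_n\in s\Z^p$. We construct a penalty for which one coordinate of $\hu_n$ is always monotone, while that of $\tu_n$ steps back with probability about $1/2$.

Fix $\kappa>0$ with $\kappa^{3/2}<(b-a)/16$. Choose $N\in2\Z+\frac12$ with $N\sim\kappa s^{-2/3}$, and put
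\[
\alpha=\frac1{2\sqrt N},\qquad\ell=s\sqrt{N(1+\alpha^2)},\qquad\eta=\ell\sqrt N\sim\kappa n^{-1/6}.
\]
Use the rotated coordinates $(u_1',u_2')=(u_1-\alpha u_2,\ \alpha u_1+u_2)/\sqrt{1+\alpha^2}$. Define the \emph{rows}
\[
S_j=\{u:u_2'=j\eta,\ u_1'\in\ell(2\Z+j)\},\qquad j\in\Z,
\]
and let $K_n(u)=-u_1+\one\{u\notin S\}$, where $S=\bigcup_jS_j$. For large $n$ and $t\in[a,b]$, the minimizers of $\frac12|u-w|^2+tK_n(u)$ are the points of $S$ nearest to $x=w+te_1$.

Let $d_j$ be the distance from $x_1'$ to $\ell(2\Z+j)$, so that $d_j+d_{j+1}=\ell$. Then
\[
D_j:=\tfrac12\operatorname{dist}(x,S_{j+1})^2-\tfrac12\operatorname{dist}(x,S_j)^2
=\eta\{(j+\tfrac12)\eta-x_2'\}+\tfrac\ell2(d_{j+1}-d_j).
\]
We have $D_{j+1}-D_j\ge\eta^2-\ell^2>0$. So a nearest point lies in a row of index at most $j$ if $D_j>0$, and at least $j+1$ if $D_j<0$.

Along the line $x=w+te_1$, $t\in\R$, the coordinate $x_1'$ increases with $t$, and $x_2'=\alpha x_1'+\sqrt{1+\alpha^2}\,w_2$. Thus $D_j/\ell^2$ is a piecewise linear function of $x_1'$, whose value at the knot $x_1'=i\ell$ is
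\[
(j+\tfrac12)N-\frac{w_2}s-\frac i2+\frac{(-1)^{i-j}}2 .
\]
It alternately rises by $1/2$ and falls by $3/2$. Since $N\in2\Z+\frac12$, the ranges of its rising pieces are exactly the intervals
\[
[k+\tfrac14-w_2/s,\ k+\tfrac34-w_2/s],\qquad k\in\Z .
\]

If $w_2/s\in\Z$, no rising piece meets zero. Each $D_j$ then has a single zero, and is positive before it and negative after it. So the coordinate $u_2'$ of the path is non-decreasing. This applies to $\hu_n$ for every outcome.

If the fractional part of $w_2/s$ lies in $(\frac14,\frac34)$, each $D_j$ passes from negative to positive on one rising piece. On that piece $|D_j|\le\ell^2/2$, so $|x_2'-(j+\frac12)\eta|\le\ell^2/\eta\le\eta$. As $t$ runs through $[a,b]$, $x_2'$ covers an interval of length at least $\alpha(b-a)/2$. This exceeds $4\eta$ for large $n$, because $\eta/\alpha\to2\kappa^{3/2}$. So, for some $j$, the whole piece is traversed during $[a,b]$, and the coordinate $u_2'$ of the path drops by at least $\eta$. Such a path is at $d_{a,b}$-distance at least $\eta/2$ from every path whose coordinate $u_2'$ is non-decreasing. For $w=W_n$, this case has probability tending to $1/2$, whatever the coupling.
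\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ls}]
Here $\M_n(u)=u^TC_nu-2U_n^Tu$, where $U_n=n^{-1/2}\sum_kx_k\varepsilon_k\wc U$ by Lindeberg's theorem. So Assumption~\ref{as:reg} holds with $\Gamma=2C$ and $W=2U$. For large $n$, $C_n$ is positive definite, and the path exists and is ordered by Remark~\ref{rem:ordered}. The functions \eqref{eq:bridge} epi-converge to the finite penalty $\sum_{j:\beta_j=0}|u_j|^\gamma$ and are bounded below by $-p(1+|u|)$. Comparing $\hu_n(t)$ with $0$ therefore gives $\hu_n(t)=O_{P^*}(1)$. Assertion (b) of Theorem~\ref{th:clt} holds, and that theorem applies with $a=0$. The description of the minimizers follows from Theorem~\ref{th:argmin} on $[0,b]$ for all integers $b\ge1$.
\end{proof}

\end{document}
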